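\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dG}{d_\Gamma}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[Maxwell equations with degenerate contrasts]{Limiting absorption principle and well-posedness for the Maxwell equations with sign-changing coefficients and contrasts degenerating at any order}
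\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the time-harmonic Maxwell equations with anisotropic coefficients that change sign across a Lipschitz interface. A reflection through the interface produces two contrasts, one for the permittivity and one for the permeability. Nguyen and Sil proved the limiting absorption principle when both coefficients satisfy the complementing condition and, along subsequences, when the contrasts are definite and vanish at orders less than $2$. We prove a theorem which contains both results and allows any order. Contrasts of the same sign may vanish arbitrarily fast, and one of them may be identically zero. For contrasts comparable to powers $\alpha_1,\alpha_2$ of the distance to the interface, the principle holds unless the signs are opposite and $|\alpha_1-\alpha_2|=2$; for each such pair we construct a resonant medium. Whenever the theorem applies, the whole family of lossy solutions converges strongly, and its limit is the unique solution of the lossless problem in a weighted energy space. We also characterize the media for which the fields are uniformly bounded in $L^2$.
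\end{abstract}

\maketitle

\noindent{\bf Key words}: Maxwell equations, sign-changing coefficients, limiting absorption principle, degenerate Cauchy problems, resonance, negative-index metamaterials.

\medskip
\noindent{\bf AMS subject classifications}: 35B34, 35B35, 35Q61, 78A25.

\tableofcontents

\section{Introduction}

Materials whose permittivity and permeability are both negative were predicted by Veselago \cite{Ves} and realized by Shelby, Smith, and Schultz \cite{SSS}. At their interface with an ordinary medium, the coefficients of the Maxwell equations change sign, and the fields may blow up as the loss tends to zero. This resonance underlies superlensing and cloaking by complementary media, in which one side of the interface is an exact reflected copy of the other; see \cite{Ng-CALR}. This paper asks how close to complementary a medium can be while its fields remain stable.

Let $\omega>0$, let $B_R$ be the ball of radius $R$ about the origin, and let $D\Subset B_{R_0}$ be a Lipschitz open subset of $\R^3$. Write $\Gamma=\partial D$ and $\dG=\operatorname{dist}(\cdot,\Gamma)$. For $\delta\ge0$, set
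\[
(\eps_\delta,\mu_\delta)=\begin{cases}(\eps^+,\mu^+)&\text{in }\R^3\setminus\bar D,\\ (\eps^-+i\delta I,\ \mu^-+i\delta I)&\text{in }D.\end{cases}
\]
The matrices $\eps^+,\mu^+,-\eps^-,-\mu^-$ are bounded, measurable, real, symmetric, and uniformly elliptic, and $\eps^+=\mu^+=I$ outside $B_{R_0}$. Given square integrable currents $J,K$ vanishing outside $B_{R_0}$, we study the behavior as $\delta\to0$ of the radiating solution of
\begin{equation}\label{maxwell}
\begin{cases}\nabla\times E_\delta=i\omega\mu_\delta H_\delta+K&\text{in }\R^3,\\ \nabla\times H_\delta=-i\omega\eps_\delta E_\delta+J&\text{in }\R^3.\end{cases}
\end{equation}

Scalar problems of this type were treated by integral equations in \cite{CS,Ola} and by $T$-coercivity in \cite{BCC1}; see \cite{Pan} for recent spectral results. Nguyen \cite{Ng-WP} reduced the Helmholtz equation to a Cauchy problem by a reflection, and proved the limiting absorption principle in three situations. The first is the complementing condition of Agmon, Douglis, and Nirenberg \cite{ADN}. In the second, the contrast between the leading coefficient and its reflection is bounded below by $c\dG^\alpha$ with $\alpha<2$. In the third, this contrast is semidefinite, and the zero order contrast has a suitable sign and is bounded below by a power of $\dG$.

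For the Maxwell equations in a bounded domain, Bonnet-Ben Dhia, Chesnel, and Ciarlet \cite{BCC2} derived the Fredholm property from that of two scalar problems. The closest work to ours is due to Nguyen and Sil \cite{NS}, who proved two theorems on \eqref{maxwell} with $K=0$. The first \cite[Theorem 2.1]{NS} gives convergence in $L^2_\loc$ when $D$ is of class $C^1$ and both $(\eps^+,-\eps^-)$ and $(\mu^+,-\mu^-)$ are $C^1$ up to $\Gamma$ and satisfy the complementing condition. The second \cite[Theorem 2.2]{NS} gives weighted bounds when $D$ is of class $C^2$ and the two contrasts are, up to sign, bounded below by $c\dG^{\alpha_1}$ and $c\dG^{\alpha_2}$ with $\alpha_1,\alpha_2<2$. If $\alpha_1+\alpha_2>0$, the current must vanish near $\Gamma$, convergence is obtained only along subsequences, and uniqueness is not asserted. Later work concerns plane interfaces \cite{CHJ,DPSW}, conical tips \cite{BCR}, and transmission eigenvalues \cite{CN}. We know of no result that goes beyond these two theorems for general anisotropic media.

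Our main result, Theorem~\ref{thm1}, contains both and extends them as follows.
\begin{enumerate}
\item[$i)$] The bound $2$ on the order of degeneracy is removed. If the contrasts have the same sign, no rate is needed at all. If they behave like $\pm\dG^{\alpha_1}$ and $\pm\dG^{\alpha_2}$, the only excluded case is that of opposite signs with $|\alpha_1-\alpha_2|=2$ (Corollary~\ref{cor-power}). In that case resonance can occur (Proposition~\ref{pro-opt}).
\item[$ii)$] The whole family converges, strongly in the weighted norm. The limit is the unique solution in a weighted energy space, and the dissipated power tends to zero. This is new even for $\alpha_1,\alpha_2<2$.
\item[$iii)$] One coefficient may satisfy the complementing condition while the other degenerates. The interface need only be Lipschitz, and the currents may reach it.
\end{enumerate}
Theorem~\ref{thm2} adds a converse and a rate of convergence to the first theorem of \cite{NS}.

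\section{Statement of the main results}

We write fields as $u=(u^1,u^2)=(E,H)$ and set
\[
Mu=(i\nabla\times H,\,-i\nabla\times E),\qquad A=\diag(A_1,A_2)=\diag(\eps_0,\mu_0),\qquad L=M-\omega A .
\]
A \emph{source} is a field $f\in L^2(\R^3)^6$ vanishing outside $B_{R_0}$. With $f=(iJ,-iK)$, system \eqref{maxwell} reads
\begin{equation}\label{main}
Lu_\delta-i\omega\delta\one_Du_\delta=f .
\end{equation}
A solution is \emph{radiating} if $H\times x-|x|E=O(1/|x|)$ at infinity. We say that $u$ belongs to $H(\curl,O)$ if $E$, $H$, and their curls are in $L^2(O)$. The product $\la\cdot,\cdot\ra$ is Hermitian and linear in its first argument, and $\|\cdot\|$ is the norm of $L^2(\R^3)$.

Throughout the paper we assume the following unique continuation property.
\begin{enumerate}
\item[(U)] Let $\Gamma'$ be a union, possibly empty, of connected components of $\Gamma$. If $u\in H_\loc(\curl,\R^3\setminus\Gamma')$ satisfies $Lu=0$ in $\R^3\setminus\Gamma'$ and vanishes outside $B_{R_0}$, then $u=0$ in the unbounded component of $\R^3\setminus\Gamma'$.
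\end{enumerate}
This holds for the piecewise $C^1$ coefficients of \cite{NS}, where it is used in the same way. Indeed, for real symmetric positive Lipschitz coefficients on a connected open set, a solution that vanishes in a ball vanishes identically \cite{NW}. Negative coefficients reduce to positive ones by $(E,H)\mapsto(E,-H)$. A surface of discontinuity is crossed by extending the coefficients to the side where the solution vanishes \cite{BCT}.

For $0<\delta<1$, equation \eqref{main} has a unique radiating solution $u_\delta=T_\delta f$ in $H_\loc(\curl,\R^3)$; see Lemma~\ref{lem-exist}.

\begin{definition}
For each connected component $\Sigma$ of $\Gamma$, let $U_\Sigma\Subset B_{R_0}$ be an open neighborhood of $\Sigma$, the closures being pairwise disjoint. Put $\Omega_\Sigma=U_\Sigma\setminus\bar D$, $U=\bigcup U_\Sigma$, and $\Omega=\bigcup\Omega_\Sigma$. A \emph{reflection} is a Lipschitz map $\cF:U\to U$ such that $\cF\circ\cF=\mathrm{id}$, $\cF=\mathrm{id}$ on $\Gamma$, $\det\nabla\cF<0$ a.e., and $\cF(U_\Sigma\cap D)=\Omega_\Sigma$ for every $\Sigma$.
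\end{definition}

Reflections always exist: take $\cF(\Phi_t(x))=\Phi_{-t}(x)$ for $x\in\Gamma$ and small $|t|$, where $\Phi_t$ is the flow of a smooth vector field uniformly transversal to $\Gamma$. A reflection in the sense of \cite{NS} gives one in our sense, after extending it by its inverse and shrinking the neighborhood. Acting on each of the two components, we define in $U$
\[
\hat w=\nabla\cF^{T}(w\circ\cF),\quad \tilde g=(\det\nabla\cF)\nabla\cF^{-1}(g\circ\cF),\quad \hat A=(\det\nabla\cF)\nabla\cF^{-1}(A\circ\cF)\nabla\cF^{-T},
\]
and
\[
[w]=\one_\Omega\,(w-\hat w).
\]
In $\Omega$, both $A$ and $\hat A$ are uniformly elliptic, and $\hat A=\diag(\cF_*\eps^-,\cF_*\mu^-)$ in the notation of \cite{NS}. The \emph{contrasts} are the blocks of
\[
Q=\diag(Q_1,Q_2)=A-\hat A\quad\text{in }\Omega .
\]

The next notion replaces the complementing condition on rough interfaces.

\begin{definition}\label{def-nc}
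A bounded matrix-valued function $a$ is \emph{noncritical} at $x\in\R^3$ if there are $r,C>0$ such that
\[
\|\nabla\phi\|\le C\|\dive(a\nabla\phi)\|_{H^{-1}(\R^3)}\quad\text{for all }\phi\in H^1_0(B_r(x)).
\]
\end{definition}

By ellipticity, $A_1$ and $A_2$ are noncritical off $\Gamma$. Suppose that $\Gamma$ is $C^1$ near $x\in\Gamma$, with unit normal $\nu$ at $x$, and that the real symmetric matrix $a$ has one-sided limits $a^+>0>a^-$ at $x$. By Lemma~\ref{lem-compl}, $a$ is then noncritical at $x$ if and only if
\begin{equation}\label{compl}
\la a^+\nu,\nu\ra\la a^+\xi,\xi\ra-\la a^+\nu,\xi\ra^2\ne\la a^-\nu,\nu\ra\la a^-\xi,\xi\ra-\la a^-\nu,\xi\ra^2\quad\text{for all }\xi\in\nu^\perp\setminus\{0\}.
\end{equation}
This is the complementing condition for $(a^+,-a^-)$; see \cite[Proposition 1]{Ng-WP}.

We now state three alternative hypotheses on a component $\Sigma$. The inequalities are required a.e.\ in $\Omega_\Sigma$, for some signs $\sigma,\sigma_1,\sigma_2\in\{-1,1\}$ and some continuous $\eta:(0,\infty)\to(0,\infty)$ with $\eta(t)\to0$ as $t\to0$.
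\begin{enumerate}
\item[(H1)] For each $j\in\{1,2\}$, either $A_j$ is noncritical at every point of $\Sigma$, or
\[
\sigma_jQ_j\ge \frac{\dG^2}{\eta(\dG)}\,I .
\]
\item[(H2)] $\eps^+$ and $\mu^+$ have limits at every point of $\Sigma$ and, for some $\beta>0$,
\[
\frac{\dG^{\beta+2}}{\eta(\dG)}\,I\le\sigma_jQ_j\le C\dG^{\beta}I\quad\text{for }j=1,2 .
\]
\item[(H3)] For $(j,k)=(1,2)$ or $(2,1)$, and for some continuous nondecreasing function $\rho$ on $[0,\infty)$ which is positive on $(0,\infty)$,
\[
\sigma Q_j\ge\rho(\dG)^2I\quad\text{and}\quad\sigma Q_k\ge-\eta(\dG)\zeta(\dG)^2I,\quad\text{where }\zeta(t)=\int_0^t\rho .
\]
\end{enumerate}
In particular, (H3) holds as soon as $\sigma Q\ge0$ and one of $\sigma Q_1,\sigma Q_2$ is uniformly positive on $\Omega_\Sigma\cap\{\dG>t\}$ for every $t>0$.

Fix one valid hypothesis for each $\Sigma$. With $|Q_j|=(Q_j^2)^{1/2}$, define the weight $W=\diag(W_1,W_2)$ in $\Omega_\Sigma$ by $W_j=|Q_j|$, with two exceptions. Under (H1), we take $W_j=I$ if $A_j$ is noncritical on $\Sigma$. Under (H3), we take $W_k=|Q_k|+\zeta(\dG)^2I$. In all cases,
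\begin{equation}\label{W}
W\text{ is bounded},\qquad |Q|\le CW,\qquad W\ge c_tI>0\ \text{ in }\Omega\cap\{\dG>t\}\text{ for every }t>0 .
\end{equation}
Put $B=B_{R_0+1}$ and
\[
\|w\|_X^2=\int_{B\setminus U}|w|^2+\int_\Omega\Big(\la Ww,w\ra+|w-\hat w|^2\Big),\qquad
\|f\|_Y^2=\|f\|^2+\int_\Omega\big\la W^{-1}(f-\tilde f),f-\tilde f\big\ra .
\]
By \eqref{W}, $\|w\|_X$ controls the $L^2$ norm of $w$ on $B\cap\{\dG>t\}$ for every $t>0$. Likewise, $\|f\|_Y\le C_t\|f\|$ if $f=0$ in $\{\dG<t\}$. Let $Z$ be the Hilbert space of those $w\in H_\loc(\curl,B\setminus\Gamma)$ for which
\[
\|w\|_Z^2=\|w\|_X^2+\|Lw\|^2_{L^2(B\setminus\Gamma)}<\infty,
\]
and let $Z_0$ be the closure of $H(\curl,B)$ in $Z$.

\begin{definition}
An \emph{admissible solution} of $Lu=f$ is a radiating field $u\in H_\loc(\curl,\R^3\setminus\Gamma)$ such that $Lu=f$ in $\R^3\setminus\Gamma$ and $u|_B\in Z_0$.
\end{definition}

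The use of a closure is modeled on the $H$-solutions of degenerate elliptic equations \cite{Zh}. By Lemma~\ref{lem-green}, an admissible solution satisfies the transmission conditions of \cite{NS}, namely $(E-\hat E)\times\nu=(H-\hat H)\times\nu=0$ on $\Gamma$. If $W$ is uniformly elliptic, then $\|\cdot\|_X$ and $\|\cdot\|_Y$ are equivalent to $L^2$ norms, and $Z_0=H(\curl,B)$.

\medskip
Here is the main result of the paper.

\begin{theorem}\label{thm1}
Assume that there is a reflection for which every connected component of $\Gamma$ satisfies one of {\rm(H1)}, {\rm(H2)}, {\rm(H3)}. Let $f$ be a source with $\|f\|_Y<\infty$, and let $u_\delta$ be the radiating solution of \eqref{main}, $0<\delta<1$. Then, for every $R>0$ and every open set $V\supset\Gamma$,
\begin{equation}\label{bound}
\|u_\delta\|_X+\|u_\delta\|_{L^2(B_R\setminus V)}\le C_{R,V}\|f\|_Y,
\end{equation}
where $C_{R,V}$ depends on neither $\delta$ nor $f$. The equation $Lu=f$ has exactly one admissible solution $u_0$. It satisfies \eqref{bound} and, as $\delta\to0$,
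\begin{equation}\label{conv}
\|u_\delta-u_0\|_X\to0,\qquad u_\delta\to u_0\ \text{ in }L^2_\loc(\R^3\setminus\Gamma),\qquad \delta\int_D|u_\delta|^2\to0 .
\end{equation}
\end{theorem}

Both theorems of \cite{NS} are special cases of (H1). For the first, $A_1$ and $A_2$ are noncritical and $W=I$. For the second, take $\eta(t)=Ct^{2-\max\{\alpha_1,\alpha_2\}}$. Hypothesis (H3) is a counterpart for the Maxwell equations of the third result of \cite{Ng-WP}, but it requires neither a power lower bound nor an exact sign of the second contrast. Two-sided power bounds on a contrast, as in (H2), were used for scalar transmission eigenvalues by Serov and Sylvester \cite{SS}.

For contrasts of power type, the next two results determine exactly which exponents and signs guarantee stability.

\begin{corollary}\label{cor-power}
Assume that $\eps^+,\mu^+$ are continuous up to $\Gamma$ and that, in each $\Omega_\Sigma$,
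\begin{equation}\label{power}
c\,\dG^{\alpha_j}I\le\sigma_jQ_j\le C\dG^{\alpha_j}I\quad(j=1,2)
\end{equation}
for some $c,C>0$, some $\alpha_1,\alpha_2\ge0$, and some signs $\sigma_1,\sigma_2$. Then Theorem~\ref{thm1} applies unless, for some $\Sigma$,
\begin{equation}\label{exceptional}
\sigma_1\ne\sigma_2\quad\text{and}\quad|\alpha_1-\alpha_2|=2 .
\end{equation}
\end{corollary}

\begin{proposition}\label{pro-opt}
Let $\alpha_1,\alpha_2\ge0$ and $\sigma_1,\sigma_2$ satisfy \eqref{exceptional}. Let $D=B_1$, $\eps^+=\mu^+=I$, $R_0=2$, $U=\{3/4<|x|<4/3\}$, and $\cF(x)=x/|x|^2$. There are radial isotropic $\eps^-,\mu^-$ satisfying {\rm(U)} and \eqref{power}, and a source $f=(iJ,0)$ vanishing in $U$, such that
\[
\limsup_{\delta\to0}\|u_\delta\|_{L^2(\{1.1<|x|<1.2\})}=+\infty .
\]
\end{proposition}

In particular, \cite[Theorem 2.2]{NS} does not extend to $(\alpha_1,\alpha_2)=(2,0)$, and $\eta$ cannot be replaced by an arbitrary constant in any of (H1)--(H3).

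Our second theorem concerns unweighted bounds.

\begin{theorem}\label{thm2}
The following assertions are equivalent.
\begin{enumerate}
\item[1)] $\eps_0$ and $\mu_0$ are noncritical at every point of $\Gamma$.
\item[2)] There is $C>0$ such that $\|u_\delta\|_{L^2(B)}\le C\|f\|$ for all sources $f$ and all $0<\delta<1$.
\end{enumerate}
If they hold, then $Lu_0=f$ has a unique radiating solution $u_0\in H_\loc(\curl,\R^3)$, and
\begin{equation}\label{rate}
\|u_\delta-u_0\|_{L^2(B_R)}\le C_R\,\delta\,\|f\|\quad\text{for all }R>0 .
\end{equation}
If $D$ is of class $C^1$ and $\eps^\pm,\mu^\pm$ have limits at every point of $\Gamma$, then $1)$ and $2)$ hold if and only if $(\eps^+,-\eps^-)$ and $(\mu^+,-\mu^-)$ satisfy the complementing condition on $\Gamma$.
\end{theorem}

The link between the Maxwell system and two scalar operators, on which Theorem~\ref{thm2} rests, is known for Fredholm properties and essential spectra \cite{BCC2,ABMW,BCR}. In \cite[Proposition 3.1]{NS}, the complementing conditions are shown to be necessary for an $H^1$ estimate on the Cauchy problem. Note that assertion 2) involves both currents $J$ and $K$.

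The reduction to a Cauchy problem, and its study by energy identities and Poincar\'e lemmas, come from \cite{Ng-WP,NS}. The proof of Theorem~\ref{thm1} adds three points. First, the terms responsible for the restriction $\alpha_j<2$ cancel when the electric and magnetic identities are added; see \eqref{cancel}. Second, when the signs are opposite, we use that $[u]$ has zero Cauchy data, so that it inherits the decay of the contrasts near $\Gamma$ (Lemma~\ref{lem-weight}). Third, Green's formula extends to $Z_0$ although its elements need not be square integrable (Lemma~\ref{lem-green}), and this gives uniqueness.

Theorem~\ref{thm1} and its applications are treated in Section~\ref{sec-var}, Theorem~\ref{thm2} in Section~\ref{sec-fourier}, and Proposition~\ref{pro-opt} in the appendix.

\section{Variational approach for degenerate contrasts}\label{sec-var}

Section~\ref{sec-prelim} contains the lemmas which use no property of the weight other than \eqref{W}. Hypotheses (H1)--(H3) enter in Section~\ref{sec-cauchy}. We then prove Theorem~\ref{thm1} and give some applications.

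\subsection{Preliminaries}\label{sec-prelim}

Since $\cF$ is bi-Lipschitz and fixes $\Gamma$, the functions $\dG\circ\cF$ and $\dG$ are comparable. The maps $w\mapsto\hat w$ and $g\mapsto\tilde g$ are the pullbacks of $1$-forms and $2$-forms. Hence
\[
M\hat w=\widetilde{Mw},\qquad\widetilde{Aw}=\hat A\hat w,\qquad\int_{U\cap D}\la g,w\ra=-\int_\Omega\la\tilde g,\hat w\ra .
\]
For $f,w\in L^2(B)$, the integral $\int_B\la f,w\ra$ is therefore equal to
\begin{equation}\label{pairing}
(f\,|\,w):=\int_{B\setminus U}\la f,w\ra+\int_\Omega\Big(\la f-\tilde f,w\ra+\la\tilde f,[w]\ra\Big).
\end{equation}
This expression makes sense whenever $\|f\|_Y$ and $\|w\|_X$ are finite, and $|(f\,|\,w)|\le C\|f\|_Y\|w\|_X$.

The field $w-[w]$ is the pullback of $w$ by the locally Lipschitz map which equals the identity in $U\cap\bar D$ and $\cF$ in $\Omega$. This pullback is bounded on $L^2_\loc(U)$ and commutes with exterior differentiation of smooth forms. By density, if $w\in H_\loc(\curl,U)$, then $[w]\in H_\loc(\curl,U)$ and $M[w]=\one_\Omega(Mw-M\hat w)$. With $g=Lw$, we obtain
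\begin{equation}\label{eq-v}
M\hat w=\omega\hat A\hat w+\tilde g,\qquad M[w]=\one_\Omega\big(\omega(Aw-\hat A\hat w)+g-\tilde g\big),
\end{equation}
where
\begin{equation}\label{split}
Aw-\hat A\hat w=Qw+\hat A[w]=Q\hat w+A[w]\quad\text{in }\Omega .
\end{equation}

For each $\Sigma$, choose $\chi_0\in C_c^\infty(U_\Sigma)$ equal to $1$ near $\Sigma$, and set $\chi_\Sigma=\chi_0\,(\chi_0\circ\cF)$. Let $\chi=\sum_\Sigma\chi_\Sigma$. These cutoffs are invariant under $\cF$ and locally constant near $\Gamma$. Multiplication by them is thus bounded for the norms $X$, $Y$, and $Z$.

Fix a radial $\theta\in C_c^\infty(B)$ equal to $1$ near $\bar B_{R_0}$, and set
\[
P(w)=-\Re\int\nabla\theta\cdot\big(w^1\times\overline{w^2}\big).
\]
Since $\Im\la Lw,w\ra=-\dive\Re(w^1\times\overline{w^2})$, we have
\begin{equation}\label{flux}
\Im\int_B\theta\la Lw,w\ra=-P(w)\quad\text{for }w\in H(\curl,B).
\end{equation}
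In particular, every solution of \eqref{main} satisfies
\begin{equation}\label{energy}
P(u_\delta)+\omega\delta\int_D|u_\delta|^2=-\Im(f\,|\,u_\delta).
\end{equation}

Let $u$ be a radiating solution of $Lu=0$ outside $\bar B_{R_0}$. Then $P(u)$ is its energy flux through large spheres. By Rellich's lemma \cite[Theorem 6.10]{CK}, $P(u)\ge0$, with equality only if $u=0$ outside $B_{R_0}$. Let
\[
\cR g=\big(M+\omega+\omega^{-1}\nabla\dive\big)(G_\omega*g),\qquad G_\omega(x)=\frac{e^{i\omega|x|}}{4\pi|x|},
\]
be the unique radiating solution of $(M-\omega)w=g$, for $g\in L^2$ with compact support. Then
\begin{equation}\label{ext}
(1-\theta)u=\cR\big(-i\nabla\theta\times u^2,\ i\nabla\theta\times u^1\big).
\end{equation}
Consequently $\|u\|_{L^2(B_R\setminus B)}\le C_R\|u\|_{L^2(B\setminus B_{R_0})}$, and weak limits in $L^2(B\setminus B_{R_0})$ of such fields extend to radiating solutions.

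We denote by $\Pi$ the orthogonal projection of $L^2(\R^3)^3$ onto the curl-free fields, and let it act on pairs componentwise. The first two lemmas are standard. We prove them because of the low regularity.

\begin{lemma}\label{lem-exist}
For every $0<\delta<1$ and every source $f$, equation \eqref{main} has a unique radiating solution in $H_\loc(\curl,\R^3)$, and $T_\delta$ is continuous from $L^2$ to $L^2_\loc$.
\end{lemma}

\begin{proof}
If $f=0$, then \eqref{energy} shows that $u_\delta$ vanishes in $D$ and outside $B_{R_0}$. Thus $Lu_\delta=0$, and $u_\delta=0$ by (U).

Put $A^\delta=A+i\delta\one_DI$. The problem is equivalent to $u-\omega\cR(A^\delta-I)u=\cR f$ in $L^2(B)$. Convolution with $G_\omega$ maps $L^2(B)$ to $H^2_\loc$, convolution with $G_\omega-G_0$ maps it to $H^4_\loc$, and $\nabla\dive(G_0*g)=-\Pi g$. So the operator of this equation is a compact perturbation of $I+\one_B\Pi(A^\delta-I)$.

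For $\vartheta<\pi/2$ close to $\pi/2$, the Hermitian part of $e^{-i\vartheta}A^\delta$ is uniformly positive. By the Lax--Milgram lemma on the range of $\Pi$, the operator $I+\Pi(A^\delta-I)=(I-\Pi)+\Pi A^\delta$ is invertible on $L^2(\R^3)$. It is the identity on $L^2(\R^3\setminus B)$, so its compression to $L^2(B)$ is invertible too. The Fredholm alternative gives the conclusion.
\end{proof}

Let $y_n\wto0$ in $L^2(\R^3)^3$, with supports in a fixed compact set. The Fourier transforms of the $y_n$ are uniformly bounded and tend to $0$ pointwise. By Plancherel's theorem,
\begin{equation}\label{fourier}
\nabla\times y_n\to0\text{ in }H^{-1}\ \Rightarrow\ \|(I-\Pi)y_n\|\to0,\qquad \dive y_n\to0\text{ in }H^{-1}\ \Rightarrow\ \|\Pi y_n\|\to0 .
\end{equation}
We shall also use repeatedly that weak convergence in $L^2_\loc$ implies strong convergence in $H^{-1}_\loc$.

\begin{lemma}\label{lem-compact}
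Let $a$ be noncritical at every point of an open set $O$. Assume that $y_n\wto0$ in $L^2_\loc(O)$, and that $\nabla\times y_n\to0$ and $\dive(ay_n)\to0$ in $H^{-1}_\loc(O)$. Then $y_n\to0$ in $L^2_\loc(O)$.
\end{lemma}

\begin{proof}
The assumptions are preserved under multiplication by a smooth cutoff. We may thus assume that $y_n$ is supported in $B_{r/2}(x)$, where $B_r(x)\Subset O$ is as in Definition~\ref{def-nc}. By \eqref{fourier}, $y_n=\nabla\phi_n+o(1)$ in $L^2$, where $\phi_n$ has mean zero on $B_r(x)$. By the Rellich theorem, $\phi_n\to0$ in $L^2(B_r(x))$. Let $\psi\in C_c^\infty(B_r(x))$ equal $1$ on $B_{r/2}(x)$. Then $y_n=\psi y_n=\nabla(\psi\phi_n)+o(1)$ in $L^2$. Definition~\ref{def-nc}, applied to $\psi\phi_n$, gives $\|y_n\|\to0$.
\end{proof}

The next lemma says that an element of $Z_0$ loses no energy on $\Gamma$.

\begin{lemma}\label{lem-green}
Let $u\in Z_0$. Then $[u]\in H(\curl,U)$. If moreover $Lu=f$ in $B\setminus\Gamma$, where $f$ is a source with $\|f\|_Y<\infty$, then $P(u)=-\Im(f\,|\,u)$.
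\end{lemma}

\begin{proof}
By \eqref{W}, \eqref{eq-v}, and \eqref{split}, we have $\|[w]\|_{H(\curl,U)}\le C\|w\|_Z$ for $w\in H(\curl,B)$. The first assertion follows by density.

For $w,\phi\in H(\curl,B)$, set $b(w,\phi)=\int_B\theta\la Lw,\phi\ra$. We claim that
\begin{equation}\label{cont}
|b(w,\phi)|\le C\|w\|_Z\|\phi\|_Z .
\end{equation}
Write $w=\chi w+(1-\chi)w$, and likewise for $\phi$. The terms containing $1-\chi$ are integrals over a set at positive distance from $\Gamma$, and they satisfy \eqref{cont}. So we may assume that $w$ and $\phi$ have compact support in $U$. With $g=Lw$, formulas \eqref{eq-v} and \eqref{split} give $\one_\Omega(g-\tilde g)=L[w]-\omega\one_\Omega Q\hat w$. Using \eqref{pairing} and the symmetry of $L$ on $H(\curl,\R^3)$, we get
\[
b(w,\phi)=\int_\Omega\Big(\la[w],L\phi\ra-\omega\la Q\hat w,\phi\ra+\la\tilde g,[\phi]\ra\Big).
\]
Since $|Q|\le CW$, this proves \eqref{cont}.

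Thus $b$ extends continuously to $Z_0\times Z_0$, and $\Im b(u,u)=-P(u)$ by \eqref{flux}. Convergence of $w$ to $u$ in $Z$ implies convergence of $Lw$ to $f$ in $L^2$. Hence $b(u,\phi)=(f\,|\,\phi)$ for $\phi\in H(\curl,B)$. Both sides are continuous in $\phi\in Z_0$, and we may take $\phi=u$.
\end{proof}

\begin{lemma}\label{lem-unique}
Let $u\in H_\loc(\curl,\R^3\setminus\Gamma)$ be a radiating solution of $Lu=0$ in $\R^3\setminus\Gamma$. If $[u]\in H_\loc(\curl,U)$ and $P(u)=0$, then $u=0$. In particular, admissible solutions are unique.
\end{lemma}

\begin{proof}
We have $u=0$ outside $B_{R_0}$. Let $\Gamma'$ be the union of those components of $\Gamma$ which have no neighborhood where $u$ is in $H(\curl)$. Then $u\in H_\loc(\curl,\R^3\setminus\Gamma')$. By (U), $u$ vanishes in the unbounded component $O$ of $\R^3\setminus\Gamma'$.

Suppose that $\Gamma'\neq\emptyset$. Then $\partial O$ meets some component $\Sigma\subset\Gamma'$. A one-sided collar of $\Sigma$ is connected, so $u$ vanishes on one side of $\Sigma$. If this is the side of $D$, then $u=[u]$ near $\Sigma$. Otherwise $\hat u=-[u]$ near $\Sigma$. In both cases $u$ is in $H(\curl)$ near $\Sigma$, a contradiction. Hence $O=\R^3$. The last assertion follows from Lemma~\ref{lem-green}.
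\end{proof}

\begin{lemma}\label{lem-seq}
Let $u_n\in H_\loc(\curl,\R^3)$ be radiating, with $Lu_n=0$ outside $B_{R_0}$. Assume that $\sup_n\|u_n\|_X<\infty$ and $\|Lu_n\|\to0$. Then $u_n\wto0$ in $Z_0$ and $u_n\to0$ in $L^2_\loc(\R^3\setminus\Gamma)$.
\end{lemma}

\begin{proof}
The sequence is bounded in the Hilbert space $Z_0$. By \eqref{ext}, each weak limit point extends to an admissible solution of $Lu=0$, which vanishes by Lemma~\ref{lem-unique}. So $u_n\wto0$ in $Z_0$ and, by \eqref{ext}, in $L^2_\loc(\R^3\setminus\Gamma)$. Then $Mu_n=\omega Au_n+Lu_n\wto0$ in $L^2_\loc(\R^3\setminus\Gamma)$, and $\omega\dive(A_ju_n^j)=-\dive(Lu_n)^j\to0$ in $H^{-1}$. Lemma~\ref{lem-compact} applies in $\R^3\setminus\Gamma$.
\end{proof}

\subsection{Some lemmas on the Cauchy problem}\label{sec-cauchy}

We fix a component $\Sigma$ of $\Gamma$. The first lemma is a weighted Poincar\'e lemma, in the spirit of those in \cite[Section 4.1]{NS}.

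\begin{lemma}\label{lem-hardy}
Let $y\in H(\curl,\R^3)$ be a $\mathbb C^3$-valued field with compact support in $U_\Sigma$. There are $\phi\in H^1(\R^3)$ and $z\in H(\curl,\R^3)$, with compact support in $U_\Sigma$, such that $y=\nabla\phi+z$ and
\begin{equation}\label{hardy1}
\|z\|_{L^2(D)}\le C\|\dG\,(y,\nabla\times y)\|_{L^2(D)} .
\end{equation}
If $y=0$ in $D$, then $\phi$ and $z$ vanish in $D$ and, for $m=(\dG+\tau)^{-\beta/2}$ with $\beta,\tau\ge0$,
\begin{equation}\label{hardy2}
\|m\,\dG^{-1}(\phi,z)\|\le C_\beta\|m\,(y,\nabla\times y)\| .
\end{equation}
The constants are independent of $y$ and $\tau$.
\end{lemma}

\begin{proof}
Cover $\Sigma$ by finitely many cylinders $O_l\Subset U_\Sigma$ with the following property. In suitable orthonormal coordinates, $O_l$ is vertical, $D\cap O_l=\{x_3<\gamma_l(x')\}\cap O_l$ with $\gamma_l$ Lipschitz, and $\dG$ is comparable to $|x_3-\gamma_l(x')|$ in $O_l$. Take $\varphi_l,\psi_l\in C_c^\infty(O_l)$ such that $\psi_l=1$ on the support of $\varphi_l$, and $\varphi_0=1-\sum_{l\ge1}\varphi_l$ vanishes near $\Sigma$. In the coordinates of $O_l$, set $y_l=\varphi_ly$ and
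\[
\phi_l=\int_{-\infty}^{x_3}y_l(x',s)\cdot e_3\,ds,\qquad z_l=\int_{-\infty}^{x_3}(\nabla\times y_l)(x',s)\times e_3\,ds .
\]
Since $\partial_3y_l=\nabla(y_l\cdot e_3)+(\nabla\times y_l)\times e_3$, we have $y_l=\nabla\phi_l+z_l$. Hence $y=\nabla\phi+z$ with
\[
\phi=\sum_{l\ge1}\psi_l\phi_l,\qquad z=\varphi_0y+\sum_{l\ge1}(\psi_lz_l-\phi_l\nabla\psi_l).
\]
The term $\varphi_0y$ vanishes near $\Gamma$ and satisfies both estimates. For the other terms, we have
\[
|\phi_l|+|z_l|\le C\int_{-\infty}^{x_3}\one_{O_l}\big(|y|+|\nabla\times y|\big)(x',s)\,ds .
\]
On each vertical line, with $t=|x_3-\gamma_l(x')|$, we apply Hardy's inequalities in $L^2(0,\infty)$:
\[
\Big\|\int_t^\infty h\Big\|_{L^2}\le2\|th\|_{L^2},\qquad\Big\|\frac{(t+\tau)^{-\beta/2}}{t}\int_0^th\Big\|_{L^2}\le2\|(t+\tau)^{-\beta/2}h\|_{L^2}.
\]
The second follows from the case $\beta=0$, because the weight is nonincreasing. The first gives \eqref{hardy1}. If $y=0$ in $D$, the integration starts on $\Sigma$, and the second gives \eqref{hardy2}.
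\end{proof}

We next show that a field with zero Cauchy data on $\Sigma$ inherits any polynomial decay of its right-hand side.

\begin{lemma}\label{lem-weight}
Assume that $\eps^+,\mu^+$ have limits at every point of $\Sigma$. Let $\beta>0$, $\tau\ge0$, and $m=(\dG+\tau)^{-\beta/2}$. If $v\in H(\curl,\R^3)$ has compact support in $U_\Sigma$ and vanishes in $D$, then
\[
\|mv\|\le C\big(\|mLv\|+\|v\|\big),
\]
with $C$ independent of $v$ and $\tau$.
\end{lemma}

\begin{proof}
We claim that for every $s>0$ there are $r_s,C_s>0$ such that, for all such $v$, all $x\in\Sigma$, and all $0<r<r_s$,
\begin{equation}\label{local}
\int_{B_{2r}(x)}|v|^2\le s\int_{B_{4r}(x)}|v|^2+C_s\int_{B_{4r}(x)}|Lv|^2 .
\end{equation}
Otherwise, \eqref{local} fails with the constant $n$ for some $v_n$, some $r_n\to0$, and some $x_n\to x_*\in\Sigma$. Compose $v_n$, $Lv_n$, and $A$ with $y\mapsto x_n+r_ny$, and normalize. We obtain $V_n$, $F_n$, and $A^{(n)}$ on $B_4$ such that
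\[
\|V_n\|_{L^2(B_2)}=1,\quad\|V_n\|^2_{L^2(B_4)}\le1/s,\quad \|F_n\|_{L^2(B_4)}\to0,\quad MV_n=r_n\big(\omega A^{(n)}V_n+F_n\big).
\]
Let $A^*$ be the limit of $\diag(\eps^+,\mu^+)$ at $x_*$. Since $v_n=0$ in $D$, we have $(A^{(n)}-A^*)V_n\to0$ in $L^2(B_4)$. The equation and its divergence then give
\[
\nabla\times V_n^j\to0\text{ in }L^2(B_4),\qquad\dive(A^*_jV_n^j)\to0\text{ in }H^{-1}(B_4).
\]
Along a subsequence, $V_n\wto V$ in $L^2(B_4)$. Each $V^j$ is the gradient of a solution of an elliptic equation with constant coefficients, so $V$ is analytic. Since $D$ is Lipschitz, each $V_n$ vanishes in a ball of fixed radius contained in $B_1$. Along a further subsequence the centers converge, so $V$ vanishes in a ball, and $V=0$. By Lemma~\ref{lem-compact}, $V_n\to0$ in $L^2(B_2)$. This contradiction proves \eqref{local}.

Let $(x_i)$ be a maximal $r$-separated subset of $\Sigma$. After decreasing $r_s$, the balls $B_{2r}(x_i)$ cover $U_\Sigma\cap\{\dG<r\}$. Each point lies in at most $N=9^3$ of the balls $B_{4r}(x_i)$. Summing \eqref{local}, we get
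\[
\int_{\{\dG<r\}}|v|^2\le Ns\int_{\{\dG<4r\}}|v|^2+NC_s\int_{\{\dG<4r\}}|Lv|^2\quad\text{for }0<r<r_s .
\]
For $r\ge r_s$, we bound the left-hand side by $\|v\|^2$. Multiply by $\beta(r+\tau)^{-\beta-1}$ and integrate over $r>0$. Since $(\dG/4+\tau)^{-\beta}\le4^\beta m^2$, Fubini's theorem gives
\[
\|mv\|^2\le4^\beta Ns\|mv\|^2+4^\beta NC_s\|mLv\|^2+r_s^{-\beta}\|v\|^2 .
\]
If $\tau>0$, all the terms are finite, and we choose $s$ such that $4^\beta Ns=1/2$. The case $\tau=0$ follows by monotone convergence.
\end{proof}

The following lemma is the core of the proof of Theorem~\ref{thm1}. It takes the place of \cite[Lemma 4.5]{NS}.

\begin{lemma}\label{lem-key}
Let $\Sigma$ satisfy one of {\rm(H1)--(H3)}. Let $0<\delta_n<1$, and let $w_n\in H(\curl,\R^3)$ be supported in a fixed compact subset of $U_\Sigma$, with $Lw_n=f_n+i\omega\delta_n\one_Dw_n$. Assume that
\[
\sup_n\|w_n\|_X<\infty,\quad w_n\to0\text{ in }L^2_\loc(\R^3\setminus\Gamma),\quad\|f_n\|_Y\to0,\quad\delta_n\int_D|w_n|^2\to0 .
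\]
Then $\|w_n\|_X\to0$.
\end{lemma}

\begin{proof}
We drop the index $n$, and put $g=Lw$ and $v=[w]$. The integral $\int_\Omega\la W\hat w,\hat w\ra$ is bounded. In $\Omega$, we have $g-\tilde g=f-\tilde f-i\omega\delta\tilde w$ and $|\tilde w|\le C|\hat w|$. The assumptions therefore give
\begin{equation}\label{small}
\|g\|\to0,\qquad\delta\int_\Omega|\hat w|^2\to0,\qquad\int_\Omega\la(g-\tilde g)^j,\hat w^j\ra\to0\quad(j=1,2).
\end{equation}
Splitting $\Omega$ into $\{\dG<t\}$ and $\{\dG\ge t\}$ with $t$ small, we also get
\begin{equation}\label{eta}
\int_\Omega\eta(\dG)\big(\la Ww,w\ra+\la W\hat w,\hat w\ra\big)\to0 .
\end{equation}
By \eqref{eq-v} and \eqref{split}, $v$ is bounded in $H(\curl,\R^3)$. It tends to $0$ away from $\Gamma$, so $v\wto0$ in $H(\curl,\R^3)$.

\medskip
\emph{Step 1: Two identities.} By \eqref{fourier}, $\|(I-\Pi)v^j\|\to0$. Curls are orthogonal to the range of $\Pi$, so $\int\la(Mv)^j,v^j\ra\to0$; this is a case of the div-curl lemma \cite{Mu}. By \eqref{eq-v},
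\begin{equation}\label{divcurl}
\Re\int_\Omega\la A_jw^j-\hat A_j\hat w^j,v^j\ra\to0\quad(j=1,2).
\end{equation}
Set
\[
q_j=\Re\int_\Omega\la Q_jw^j,\hat w^j\ra,\qquad p_j=\Re\int_\Omega\la v^j,(M\hat w)^j\ra .
\]
Insert each of the two expressions \eqref{split} in \eqref{divcurl}, and use that $v=w-\hat w$ in $\Omega$. We obtain
\begin{align*}
\int_\Omega\Big(\la Q_jw^j,w^j\ra+\la\hat A_jv^j,v^j\ra\Big)&=q_j+o(1),\\
\int_\Omega\Big(-\la Q_j\hat w^j,\hat w^j\ra+\la A_jv^j,v^j\ra\Big)&=-q_j+o(1).
\end{align*}
Put $w_\sigma=w$ if $\sigma=1$ and $w_\sigma=\hat w$ if $\sigma=-1$. For either sign, and for some $c>0$, it follows that
\begin{equation}\label{coercive}
\int_\Omega\Big(\la\sigma Q_jw_\sigma^j,w_\sigma^j\ra+c|v^j|^2\Big)\le\sigma q_j+o(1).
\end{equation}

Next, let $\{j,k\}=\{1,2\}$. Both $v$ and $\hat w$ belong to $H(\curl,\R^3)$, so an integration by parts gives
\[
\int\la(Mv)^j,\hat w^j\ra=\int\la v^k,(M\hat w)^k\ra .
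\]
The real part of the right-hand side is $p_k$. By \eqref{eq-v} and \eqref{small}, $p_j=\omega\Re\int_\Omega\la\hat A_jv^j,\hat w^j\ra+o(1)$. By \eqref{eq-v}, \eqref{split}, and \eqref{small}, the real part of the left-hand side is then $\omega q_j+p_j+o(1)$. Hence
\begin{equation}\label{cancel}
\omega q_1=p_2-p_1+o(1),\qquad\omega q_2=p_1-p_2+o(1).
\end{equation}

\medskip
\emph{Step 2: Hypothesis} (H3). By \eqref{cancel}, $q_1+q_2\to0$; no bound on $p_1$ or $p_2$ is needed for this. We add the two inequalities \eqref{coercive} with the sign $\sigma$ of (H3). With $(j,k)$ as in (H3), we have $|Q_j|=\sigma Q_j$ and
\[
|Q_k|\le\sigma Q_k+2\eta(\dG)\zeta(\dG)^2I\le\sigma Q_k+2\eta(\dG)W_k .
\]
Using \eqref{eta} and the bound $|w-w_\sigma|\le|v|$ in $\Omega$, we deduce that
\begin{equation}\label{H3a}
\int_\Omega\Big(\la|Q|w,w\ra+|v|^2\Big)\to0 .
\end{equation}

It remains to show that $\|\psi w^k\|\to0$, where $\psi=\one_{\R^3\setminus D}\,\zeta(\dG)$. This function is locally Lipschitz, and $\psi+|\nabla\psi|\le C\rho(\dG)$ in $\Omega_\Sigma$. We test $\omega A_kw^k=(Mw)^k-g^k$ with $\psi^2w^k$ and integrate by parts. Since $|\nabla\times w^k|\le C|w^j|+|g|$, we get
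\[
c\|\psi w^k\|^2\le\int_\Omega\Big(\psi^2|w^j|\big(C|w^j|+|g|\big)+2\psi|\nabla\psi||w^j||w^k|+\psi^2|g||w^k|\Big).
\]
Thus $\|\psi w^k\|^2\le C\int_\Omega\rho(\dG)^2|w^j|^2+C\|g\|^2$, which tends to $0$ by \eqref{H3a}.

\medskip
\emph{Step 3: Hypotheses} (H1) \emph{and} (H2). Under (H1), put $\beta=0$ and $m=1$. Under (H2), put $m=(\dG+\delta^{1/\beta})^{-\beta/2}$. We claim that
\begin{equation}\label{mv}
\|m\,(v,Mv)\|\le C .
\end{equation}
Under (H1), this is already known. Under (H2), we have
\[
Lv=\one_\Omega\big(\omega Q\hat w+f-\tilde f-i\omega\delta\tilde w\big),\qquad m^2\le\min\{\dG^{-\beta},\delta^{-1}\},\qquad W=|Q|\le C\dG^\beta I .
\]
It follows that
\[
\|mLv\|^2\le C\int_\Omega\la W\hat w,\hat w\ra+C\|f\|_Y^2+C\delta\int_\Omega|\hat w|^2\le C,
\]
and \eqref{mv} is a consequence of Lemma~\ref{lem-weight}.

In both cases, after increasing $\eta$ if necessary, $\dG^{\beta+2}I\le\eta(\dG)W$ in $\Omega_\Sigma$. By \eqref{eta},
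\begin{equation}\label{dw}
\|\dG^{1+\beta/2}\hat w\|_{L^2(\Omega)}\to0 .
\end{equation}
Write $v^j=\nabla\phi+z$ as in Lemma~\ref{lem-hardy}. The gradient does not contribute to $p_j$. Since $m^{-1}\le C(\dG^{\beta/2}+\delta^{1/2})$, we derive from \eqref{hardy2}, \eqref{mv}, and \eqref{eq-v} that
\[
|p_j|\le\|m\dG^{-1}z\|\,\|m^{-1}\dG M\hat w\|_{L^2(\Omega)}\le C\Big(\|\dG^{1+\beta/2}\hat w\|_{L^2(\Omega)}+\delta^{1/2}\|\hat w\|_{L^2(\Omega)}+\|g\|\Big)\to0 .
\]
By \eqref{cancel}, $q_1$ and $q_2$ both tend to $0$. For each $j$ such that $W_j=\sigma_jQ_j$, inequality \eqref{coercive} with $\sigma=\sigma_j$ now gives
\[
\int_\Omega\Big(\la W_jw^j,w^j\ra+|v^j|^2\Big)\to0 .
\]

\medskip
\emph{Step 4: A noncritical coefficient in} (H1). Let $A_j$ be noncritical on $\Sigma$, so that $W_j=I$. Then $w^j\wto0$ in $L^2(\R^3)$, and $\omega\dive(A_jw^j)=-\dive g^j\to0$ in $H^{-1}$. By Lemma~\ref{lem-compact} in $U_\Sigma$, it suffices to show that $\nabla\times w^j\to0$ in $H^{-1}$.

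Write $w^j=\nabla\phi+z$ as in Lemma~\ref{lem-hardy}. By \eqref{hardy1}, the equation, and \eqref{dw} with $\beta=0$,
\[
\|z\|_{L^2(D)}\le C\|\dG w\|_{L^2(D)}+C\|g\|\le C\|\dG\hat w\|_{L^2(\Omega)}+C\|g\|\to0 .
\]
We have
\[
w^j=v^j+\big(\nabla\phi-[\nabla\phi]\big)+\big(\one_Dz+\one_\Omega\hat z\big).
\]
The curl of the first term tends to $0$ weakly in $L^2$, hence strongly in $H^{-1}$. The second term is curl-free. The third tends to $0$ in $L^2$. The proof is complete.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

We first show that $\|T_\delta f\|_X\le C\|f\|_Y$; by \eqref{ext}, this implies \eqref{bound}. If it fails, there are $\delta_n\in(0,1)$ and sources $f_n$ such that $\|f_n\|_Y\to0$ and $u_n=T_{\delta_n}f_n$ satisfies $\|u_n\|_X=1$. By \eqref{energy}, $\delta_n\int_D|u_n|^2\to0$, and so $\|Lu_n\|\to0$. Lemma~\ref{lem-seq} gives $u_n\to0$ in $L^2_\loc(\R^3\setminus\Gamma)$. In particular, $\|(1-\chi)u_n\|_X\to0$. For each $\Sigma$, the field $w_n=\chi_\Sigma u_n$ satisfies
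\[
Lw_n-i\omega\delta_n\one_Dw_n=\chi_\Sigma f_n+\big(i\nabla\chi_\Sigma\times u_n^2,\,-i\nabla\chi_\Sigma\times u_n^1\big).
\]
The right-hand side tends to $0$ in the norm $Y$, because $\nabla\chi_\Sigma$ vanishes near $\Gamma$. By Lemma~\ref{lem-key}, $\|w_n\|_X\to0$. Hence $\|u_n\|_X\to0$, a contradiction.

From \eqref{bound} and \eqref{energy}, we obtain, for every source $h$ with $\|h\|_Y<\infty$,
\begin{equation}\label{defect}
\|LT_\delta h-h\|=\omega\delta\|T_\delta h\|_{L^2(D)}\le C\delta^{1/2}\|h\|_Y .
\end{equation}

We next prove by duality that $(u_\delta)$ is Cauchy for the norm $X$ as $\delta\to0$. Let $(E,H)=T_\delta f$ and $(E',H')=T_\delta f'$. Since the coefficients are symmetric,
\[
i\dive(E\times H'-E'\times H)=(f^1\cdot E'-f^2\cdot H')-(f'^1\cdot E-f'^2\cdot H).
\]
By the radiation condition, the integral of the left-hand side over $B_R$ tends to $0$ as $R\to\infty$. This is Lorentz reciprocity. With $\cC(E,H)=(\bar E,-\bar H)$ and $f'=\cC h$, it reads
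\begin{equation}\label{recip}
\int\la T_\delta f,h\ra=\int\la f,\cC T_\delta\cC h\ra .
\end{equation}
The map $\cC$ preserves the norms $X$ and $Y$.

Let $\delta_n,\delta_n'\to0$, and put $w_n=u_{\delta_n}-u_{\delta_n'}$. By \eqref{defect} and Lemma~\ref{lem-seq}, $w_n\to0$ in $L^2(B\setminus U)$. Let $h_n$ be the source which vanishes outside $U$ and satisfies
\[
\tilde h_n=[w_n]\quad\text{and}\quad h_n=[w_n]+Ww_n\quad\text{in }\Omega .
\]
Then $\|h_n\|_Y\le C\|w_n\|_X\le C$. By \eqref{bound}, \eqref{defect}, and Lemma~\ref{lem-seq}, the fields $e_n=(T_{\delta_n}-T_{\delta'_n})\cC h_n$ tend weakly to $0$ in $Z_0$. Using \eqref{pairing} and \eqref{recip}, we conclude that
\[
\int_\Omega\Big(\la Ww_n,w_n\ra+|[w_n]|^2\Big)=\int\la w_n,h_n\ra=(f\,|\,\cC e_n)\to0 .
\]
Thus $\|w_n\|_X\to0$.

In view of \eqref{defect}, $(u_\delta)$ converges in $Z_0$. By \eqref{ext}, it also converges in $L^2_\loc(\R^3\setminus\Gamma)$, and the limit $u_0$ is an admissible solution of $Lu=f$ which satisfies \eqref{bound}. It is the only one, by Lemma~\ref{lem-unique}. Finally, \eqref{energy} and Lemma~\ref{lem-green} give
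\[
\omega\delta\int_D|u_\delta|^2=-\Im(f\,|\,u_\delta)-P(u_\delta)\longrightarrow-\Im(f\,|\,u_0)-P(u_0)=0 .
\]
This proves \eqref{conv}. \qed

\subsection{Some applications of Theorem~\ref{thm1}}

We begin with contrasts of power type.

\begin{proof}[Proof of Corollary~\ref{cor-power}]
Let $\{j,k\}=\{1,2\}$ with $\alpha_j\le\alpha_k$. If $\sigma_1=\sigma_2$, then (H3) holds with $\sigma=\sigma_j$ and $\rho(t)^2=ct^{\alpha_j}$. If $\alpha_k>\alpha_j+2$, it holds with the same $\sigma$ and $\rho$, and with $\eta(t)=Ct^{\alpha_k-\alpha_j-2}$. If $\alpha_k<\alpha_j+2$, take $\eta(t)=C(t^{\alpha_j+2-\alpha_k}+t^2)$. Then (H1) holds when $\alpha_j=0$, and (H2) holds with $\beta=\alpha_j$ when $\alpha_j>0$.
\end{proof}

The next application shows that the resonance of complementary media is removed by perturbing a single coefficient, however flat the perturbation is on $\Gamma$.

\begin{corollary}
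Let $D=B_1$ and $\eps^+=\mu^+=I$. Assume that, for some $0<r_0<1$,
\[
\eps^-=-\big(|x|^{-2}+a_1(x)\big)I,\qquad\mu^-=-\big(|x|^{-2}+a_2(x)\big)I\qquad\text{for }r_0<|x|<1,
\]
where $a_1,a_2$ are Lipschitz, $a_1>0$, and $a_2\ge0$ in this open shell. Then Theorem~\ref{thm1} applies.
\end{corollary}

\begin{proof}
Take $\cF(x)=x/|x|^2$ on $\{r_1<|x|<1/r_1\}$, with $r_0<r_1<1$. Then $Q_j=-|x|^{-2}(a_j\circ\cF)I$, and (H3) holds with $\sigma=-1$.
\end{proof}

One may take, for example, $a_1=e^{-1/\dG}$ and $a_2=0$. For $a_1=a_2=0$, the media are complementary and resonance may occur \cite{Ng-CALR}.

In the third application, only one coefficient satisfies the complementing condition. The conclusion of \cite[Theorem 2.1]{NS} on the electric field nevertheless remains true.

\begin{corollary}\label{cor-convex}
Let $D$ be convex and of class $C^3$, with positive principal curvatures. Assume that $\mu^\pm=\pm I$ near $\Gamma$, and that $\eps^\pm$ are continuous up to $\Gamma$ and satisfy \eqref{compl} there. Then, for every source $f=(iJ,0)$ and every $R>0$,
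\[
\|E_\delta\|_{L^2(B_R)}+\|\dG^{1/2}H_\delta\|_{L^2(B_R)}\le C_R\|J\|,
\]
and $(E_\delta,H_\delta)$ converges in these norms as $\delta\to0$.
\end{corollary}

\begin{proof}
We use a reflection of the form introduced in \cite{Ng-WP}. Let $\nu$ be the outer normal, let $\kappa_1,\kappa_2$ be the principal curvatures, and let $\kappa=(\kappa_1^2+\kappa_2^2)^{1/2}\in C^1(\Gamma)$. For $x\in\Gamma$ and small $t>0$, let $\cF$ exchange $x-t\nu(x)$ and $x+t(1+t\kappa(x))\nu(x)$. In a principal frame,
\[
\nabla\cF(x-t\nu)=\diag(1+2t\kappa_1,\,1+2t\kappa_2,\,-1-2t\kappa)+O(t^2).
\]
At the image point, therefore,
\[
Q_2=2t\diag(\kappa+\kappa_2-\kappa_1,\ \kappa+\kappa_1-\kappa_2,\ \kappa_1+\kappa_2-\kappa)+O(t^2).
\]
Since $|\kappa_1-\kappa_2|<\kappa<\kappa_1+\kappa_2$, we get $c\dG I\le Q_2\le C\dG I$ near $\Gamma$. Thus (H1) holds with $W=\diag(I,Q_2)$, and $\|f\|_Y\le C\|J\|$.
\end{proof}

For instance, let $\eps^+=I$, and let $-\eps^-$ have on $\Gamma$ the eigenvalue $4$ in the normal direction and $1/2$ in the tangential ones. Then \eqref{compl} holds for the permittivity, although $Q_1$ is indefinite.

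Uniqueness in Theorem~\ref{thm1} is asserted among admissible solutions. We do not know whether it always holds in the a priori larger class of solutions considered in \cite{NS}. It does when the two contrasts have the same order.

\begin{proposition}\label{pro-large}
In the setting of Corollary~\ref{cor-power}, assume that $\alpha_1=\alpha_2>0$ on each component of $\Gamma$, and take $W=|Q|$. Then $u_0$ is the only radiating solution of $Lu=f$ in $\R^3\setminus\Gamma$ such that $\|u\|_X<\infty$ and $[u]\in H_\loc(\curl,U)$.
\end{proposition}

\begin{proof}
Let $u=(E,H)$ be such a solution with $f=0$. By Lemma~\ref{lem-unique}, it suffices to show that $P(u)=0$. For small $r$, let $\psi_r=\min\{1,(\dG/r-1)_+\}$ in $\Omega$. Extend it to $U$ by $\psi_r\circ\cF=\psi_r$, and by $1$ outside $U$. The field $\Re(E\times\bar H)$ is divergence-free off $\Gamma$. Testing it with $\theta\psi_r$ and changing variables, we get
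\[
P(u)=\Re\int_\Omega\nabla\psi_r\cdot\big(E\times\bar H-\hat E\times\overline{\hat H}\big)=\Re\int_\Omega\nabla\psi_r\cdot\big([E]\times\bar H+\hat E\times\overline{[H]}\big).
\]

Fix $\Sigma$, and put $\beta=\alpha_1$ and $v=\chi_\Sigma[u]$. Near $\Sigma$, we have $Lv=\omega\one_\Omega Q\hat u$, so $\dG^{-\beta/2}Lv\in L^2$. By Lemmas~\ref{lem-weight} and~\ref{lem-hardy} with $\tau=0$, we can write $v^j=\nabla\phi^j+z^j$ with $\dG^{-1-\beta/2}(\phi^j,z^j)\in L^2$. The field $\one_{\Omega_\Sigma}\nabla\psi_r$ is curl-free and has compact support in $\Omega_\Sigma$. Hence
\[
\int_{\Omega_\Sigma}\nabla\psi_r\cdot(\nabla\phi^1\times\bar H)=-\int_{\Omega_\Sigma}\phi^1\,\nabla\psi_r\cdot\nabla\times\bar H,
\]
and similarly for the term containing $\phi^2$. We have $|\nabla\psi_r|\le2/\dG$ and $|Mu|+|M\hat u|\le C|(u,\hat u)|$. The contribution of $\Omega_\Sigma$ to $P(u)$ is therefore bounded by
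\[
C\sum_{j=1}^2\|\dG^{-1-\beta/2}(\phi^j,z^j)\|\ \|\dG^{\beta/2}(u,\hat u)\|_{L^2(\Omega_\Sigma\cap\{\dG<2r\})},
\]
which tends to $0$ with $r$.
\end{proof}

\begin{remark}
Let $D$ be as in Corollary~\ref{cor-convex}, and let $\eps^\pm=\mu^\pm=\pm I$ near $\Gamma$. The computation in the proof of that corollary shows that Proposition~\ref{pro-large} applies with $\alpha_1=\alpha_2=1$. In particular, the subsequential limits obtained in \cite[Corollary 4.2]{NS} for such media all coincide.
\end{remark}

\section{Fourier approach for the unweighted bounds}\label{sec-fourier}

In this section, we compare Definition~\ref{def-nc} with the complementing condition and then prove Theorem~\ref{thm2}.

\subsection{Preliminaries}

The following lemma is an energy space version of the classical analysis of \cite{ADN}; compare \cite[Proposition 1]{Ng-WP}.

\begin{lemma}\label{lem-compl}
Let $\Gamma$ be of class $C^1$ near $x_0\in\Gamma$. Let $a$ be bounded, real, and symmetric, with limits $a^+>0$ from $\R^3\setminus\bar D$ and $a^-<0$ from $D$ at $x_0$. Then $a$ is noncritical at $x_0$ if and only if \eqref{compl} holds.
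\end{lemma}

\begin{proof}
Definition~\ref{def-nc} is invariant under $C^1$ changes of variables. After a rigid motion and a flattening whose differential at $x_0$ is the identity, we may assume that $x_0=0$ and that $D=\{x_3<0\}$ near $0$. Let $a^0=a^\pm$ for $\pm x_3>0$. Since $\|a-a^0\|_{L^\infty(B_r)}\to0$ as $r\to0$, the matrix $a$ is noncritical at $0$ if and only if $a^0$ is. For fields $y$ supported in $B_1$, the quantities $\|\dive y\|_{H^{-1}}$ and $\|\Pi y\|$ are comparable. By dilation, $a^0$ is noncritical at $0$ if and only if
\begin{equation}\label{flat}
\|\nabla\phi\|\le C\|\Pi(a^0\nabla\phi)\|\quad\text{for all }\phi\in H^1(\R^3)\text{ with compact support}.
\end{equation}

For $\xi\in e_3^\perp\setminus\{0\}$, let $s_+(\xi)$ and $s_-(\xi)$ be the square roots of the two sides of \eqref{compl}. Set
\[
h_\xi(x)=e^{i\xi\cdot x+\lambda_\pm x_3}\ \text{ for }\pm x_3>0,\qquad\lambda_\pm=-\frac{s_\pm(\xi)+i\la a^\pm e_3,\xi\ra}{\la a^\pm e_3,e_3\ra}.
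\]
This function is continuous and decays exponentially in $|x_3|$. In each half-space, it satisfies $\dive(a^0\nabla h_\xi)=0$ and $a^0\nabla h_\xi\cdot e_3=-s_\pm(\xi)h_\xi$.

Assume \eqref{compl}. Since the unit circle is connected, $\sigma(s_+-s_-)\ge c|\xi|$ for a fixed sign $\sigma$. Let $\phi\in C_c^\infty(\R^3)$, let $\gamma(\xi)$ be the unitary Fourier transform of its trace on $\{x_3=0\}$, and set $h=(2\pi)^{-1}\int\gamma(\xi)h_\xi\,d\xi$. Then
\[
\sigma\int\la a^0\nabla h,\nabla h\ra=\int\sigma(s_+-s_-)|\gamma|^2\,d\xi\ge c\|\nabla h\|^2 .
\]
The function $\phi_0=\phi-h$ vanishes on $\{x_3=0\}$, so the integral of $\la a^0\nabla h,\nabla\phi_0\ra$ over each half-space is zero. With $\psi=\sigma h+\operatorname{sgn}(x_3)\phi_0$, we obtain
\[
c\big(\|\nabla h\|^2+\|\nabla\phi_0\|^2\big)\le\int\la a^0\nabla\phi,\nabla\psi\ra\le\|\Pi(a^0\nabla\phi)\|\big(\|\nabla h\|+\|\nabla\phi_0\|\big).
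\]
By density, \eqref{flat} follows.

Conversely, assume that $s_+(\xi)=s_-(\xi)$ for some $\xi\ne0$. Then $V=a^0\nabla h_\xi$ is divergence-free in $\R^3$. Since $(\xi\cdot\nabla)V=i|\xi|^2V$, we have $V=\nabla\times S$ with $S=-i|\xi|^{-2}V\times\xi$. Let $\varphi\in C_c^\infty(\R^3)$ equal $1$ near $0$, and put $\varphi_N=\varphi(\cdot/N)$ and $\phi_N=\varphi_Nh_\xi$. Then $\|\nabla\phi_N\|\ge cN$ for large $N$, whereas
\[
\|\Pi(a^0\nabla\phi_N)\|\le\|a^0\nabla\phi_N-\nabla\times(\varphi_NS)\|=\|h_\xi a^0\nabla\varphi_N-\nabla\varphi_N\times S\|\le C .
\]
So \eqref{flat} fails.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

Assume 1). For any reflection, (H1) holds with $W=I$. Theorem~\ref{thm1} gives 2), together with the existence and uniqueness of $u_0\in H_\loc(\curl,\R^3)$. Since $u_\delta-u_0=T_\delta(i\omega\delta\one_Du_0)$, estimate \eqref{rate} follows from 2) and \eqref{ext}.

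Assume 2). If $w\in H(\curl,\R^3)$ has compact support in $B_{R_0}$, then $w=T_\delta(Lw-i\omega\delta\one_Dw)$. Letting $\delta\to0$, we get
\begin{equation}\label{apriori}
\|w\|\le C\|Lw\| .
\end{equation}
Suppose that $\eps_0$ fails to be noncritical at some $x\in\Gamma$. There are $\phi_n\in H^1_0(B_{1/n}(x))$ with $\|\nabla\phi_n\|=1$ such that $y_n=\eps_0\nabla\phi_n$ satisfies $\dive y_n\to0$ in $H^{-1}$. Since the supports shrink to a point, $y_n\wto0$, and $\|\Pi y_n\|\to0$ by \eqref{fourier}. The field $S_n=\nabla\times(G_0*y_n)$ satisfies $\nabla\times S_n=(I-\Pi)y_n$. It tends to $0$ weakly in $H^1_\loc$, hence strongly in $L^2_\loc$. Let $\psi\in C_c^\infty(B_{R_0})$ equal $1$ near $x$, and set $w_n=(\nabla\phi_n,-i\omega\psi S_n)$. For large $n$,
\[
Lw_n=\big(\omega\nabla\psi\times S_n-\omega\psi\Pi y_n,\ i\omega^2\psi\mu_0S_n\big).
\]
This tends to $0$ in $L^2$, which contradicts \eqref{apriori}. The same argument applies to $\mu_0$, because $(E,H)\mapsto(H,-E)$ exchanges the two coefficients. Hence 1) holds.

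The last assertion of the theorem follows from Lemma~\ref{lem-compl}. \qed

\appendix

\section{Proof of Proposition~\ref{pro-opt}}

We use the classical Liouville transformation to build a medium which is exactly complementary to the vacuum for one polarization. We first assume that $\alpha_1=\alpha\ge2$, $\alpha_2=\alpha-2$, and $\sigma_1=\sigma=-\sigma_2$.

\medskip
\emph{Step 1: The medium.} For $1\le r\le2$, set
\[
k(r)=1+\sigma\kappa(r-1)^\alpha,\qquad a_1=k^{-2},\qquad a_2=k^2+\omega^{-2}kk'',
\]
where $\kappa>0$ is so small that $k,a_1,a_2\in[1/2,2]$. Define $A=-I$ in $B_{1/2}$ and
\[
A_j(x)=-|x|^{-2}a_j(1/|x|)\,I\quad\text{for }1/2<|x|<1 .
\]
Property (U) holds. Indeed, after expansion in vector spherical harmonics, the tangential components of a solution satisfy linear first order differential systems in $r$ with locally bounded coefficients, and they determine the radial components.

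For $\cF(x)=x/|x|^2$, we have $\hat A_j=a_j(|x|)I$ in $\{1<|x|<2\}$. Thus
\[
Q_1=(1-k^{-2})I,\qquad Q_2=-\big(k^2-1+\omega^{-2}kk''\big)I .
\]
Both $\sigma(1-k^{-2})$ and $\sigma(k^2-1)$ are comparable to $(r-1)^\alpha$, and $\sigma kk''$ is comparable to $(r-1)^{\alpha-2}$. Hence \eqref{power} holds.

\medskip
\emph{Step 2: Exact solutions near $\Gamma$.} Let $Y_n$ be a spherical harmonic of degree $n\ge1$, normalized so that $\Psi_n=(x/|x|)\times\nabla_{\mathbb S^2}Y_n$ has norm $1$ in $L^2(\mathbb S^2)$. In a radial medium $(a_1I,a_2I)$, the pair
\[
H=\frac{h(r)}{r}\Psi_n,\qquad E=\frac{i}{\omega a_1}\nabla\times H=-\frac{i}{\omega a_1}\Big(\frac{n(n+1)h}{r^2}Y_n\frac{x}{|x|}+\frac{h'}{r}\nabla_{\mathbb S^2}Y_n\Big)
\]
solves the homogeneous Maxwell equations if and only if
\begin{equation}\label{ode}
\Big(\frac{h'}{a_1}\Big)'+\Big(\omega^2a_2-\frac{n(n+1)}{a_1r^2}\Big)h=0 .
\end{equation}
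Its tangential traces on a sphere are determined by $(h,h'/a_1)$.

In the vacuum, radiating solutions are given by the multiples of $r\,h_n^{(1)}(\omega r)$, where $h^{(1)}_n$ is the spherical Hankel function. By the asymptotics for large order \cite[Section 2.4]{CK}, one such multiple satisfies $h_n(r)=r^{-n}(1+O(1/n))$ uniformly on $[1,2]$. We have
\[
\frac{(h_n/k)'}{a_1}=kh_n'-k'h_n .
\]
For $h=h_n/k$, the left-hand side of \eqref{ode} is therefore
\[
k\Big(h_n''+\omega^2h_n-\frac{n(n+1)}{r^2}h_n\Big)=0 .
\]
Since $k(1)=1$ and $k'(1)=0$, this solution has the same tangential traces on $\Gamma$ as the vacuum solution.

Let $U_n=(E_n,H_n)$ be the vacuum field given by $h_n$ in $\{|x|>1\}$. In $\{1/2<|x|<1\}$, let it be the pullback by $\cF$ of the field given by $h_n/k$. Then $U_n$ is radiating, belongs to $H_\loc(\curl,\{|x|>1/2\})$, and satisfies $LU_n=0$ there. With $S=\{0.55<|x|<0.6\}$ and $S'=\{1.1<|x|<1.2\}$, we have, for large $n$,
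\begin{equation}\label{sizes}
\|U_n\|_{L^2(S')}\ge c\,(5/6)^n,\qquad\|U_n\|_{H^1(S)}\le C\,(2/3)^n .
\end{equation}
The second bound follows from $\|H_n\|_{L^2(\{1/2<|x|<2/3\})}\le C(2/3)^n$ by interior elliptic estimates, the coefficients being smooth in this shell.

If instead $\alpha_2=\alpha_1+2$, we exchange the two coefficients and replace $(E_n,H_n)$ by $(H_n,-E_n)$. This preserves \eqref{sizes}, and the rest of the proof covers both cases.

\medskip
\emph{Step 3: Resonance.} Let $\psi$ be smooth and radial, with $\psi=0$ for $|x|\le0.55$ and $\psi=1$ for $|x|\ge0.6$. Set
\[
w_n=\big(\psi E_n,\ \psi H_n+(i\omega\mu_0)^{-1}\nabla\psi\times E_n\big).
\]
Then $Lw_n=(iJ_n,0)$, where $J_n$ vanishes outside $S$ and $\|J_n\|\le C(2/3)^n$.

Fix $n$, and put $e_\delta=w_n-T_\delta Lw_n=T_\delta(-i\omega\delta\one_Dw_n)$. By \eqref{energy},
\[
P(e_\delta)\le\omega\delta\|w_n\|^2_{L^2(D)}\to0\quad\text{as }\delta\to0 .
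\]
Since $T_\delta$ commutes with rotations, $e_\delta$ contains only vector spherical harmonics of degree $n$. The radiating solutions of this type in $\{|x|>1\}$ form a finite-dimensional space, on which $P$ is positive definite. Hence $e_\delta\to0$ in $L^2(S')$.

Let $N_\delta$ be the norm of the operator $J\mapsto T_\delta(iJ,0)$ from $L^2(S)$ to $L^2(S')$. By \eqref{sizes}, $\liminf_{\delta\to0}N_\delta\ge c\,(5/4)^n$ for all large $n$. Thus $N_\delta\to\infty$. The uniform boundedness principle, applied along a sequence $\delta\to0$, provides the required current $J$. \qed

\end{document}
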